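\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bch}{\mathbf{ch}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
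\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Tilt-stability on singular schemes without deformation]{Tilt-stability on singular schemes without deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F08 (Primary); 14F06, 14J60 (Secondary)}
\keywords{Tilt-stability, Bogomolov--Gieseker inequalities, Le Potier function, Wall-chamber structure}

\begin{abstract}
Liu and Mao proved that on a projective scheme which is a local complete intersection in codimension two, semistable sheaves satisfy a Bogomolov--Gieseker-type inequality, and that tilt-stability exists above the Le Potier curve and has a wall-chamber structure. We give a short proof of this theorem, over any field and for all real parameters.

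The proof uses no deformation theory of stability conditions. Harder--Narasimhan filtrations are constructed directly, and the support property, the continuity and the walls all follow from one comparison of tilted hearts. The inequality is reduced to projective space by a slope-preserving functor, and we include a proof for projective space as well.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Tilt-stability goes back to the construction of stability conditions on surfaces by Bridgeland \cite{Bri08} and Arcara--Bertram \cite{AB13}. On smooth varieties of higher dimension, the same construction gives weak stability conditions \cite{BMT14,BMS16}. Stability conditions are now known to exist on every projective scheme \cite{Li26,LLL26}, but tilt-stability remains the version with which one usually computes.

Liu and Mao \cite{LM26} recently extended tilt-stability to singular schemes, in order to study the Bayer--Macr\`i--Toda Conjecture on singular threefolds and under degeneration. In this paper we reprove their main theorem \cite[Theorem 1.1]{LM26}. The proof rests on three observations.

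\begin{itemize}
\item After tensoring with a suitable bundle of rank two, pushforward along a finite map to $\PP^n$ preserves slopes exactly, and changes $\ch_2/\ch_0$ by a bounded amount.

\item The destabilizing subobjects of a fixed object of the tilted heart have finitely many classes, whether or not the parameters are rational.

\item The t-structure attached to a given phase does not change when the parameters move along a line of the corresponding direction. This can be proved before anything is known about continuity, and it implies continuity.
\end{itemize}

\subsection{Tilt-stability}

Let $X$ be a projective scheme of dimension $n\geq 2$ over a field $\kk$ which is a local complete intersection (lci) in codimension $2$, and let $H$ be an ample divisor. Riemann--Roch on the lci locus defines Chern characters $\bch_0,\bch_1,\bch_2$ on $\Db(X)$; see Section \ref{subsec:ch}. Put
\[\bv_i(E)\coloneqq \bch_i(E).H^{n-i},\qquad \bv\coloneqq(\bv_0,\bv_1,\bv_2),\qquad \mu\coloneqq \bv_1/\bv_0,\]
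with $\mu=+\infty$ when $\bv_0=0$. For $b\in\RR$, let $\cT^b$ consist of the sheaves whose non-zero quotients all have $\mu>b$, and $\cF^b$ of the sheaves whose non-zero subsheaves all have $\mu\leq b$. For $(b,w)\in\RR^2$, set
\[\cA^b=\Coh^b_H(X)\coloneqq\langle \cF^b[1],\cT^b\rangle,\qquad Z^{b,w}\coloneqq -\bv_2+w\bv_0+\mathfrak{i}(\bv_1-b\bv_0).\]
The \emph{Le Potier function} (cf.~\cite{FLZ22}) is the upper semicontinuous function
\[\Phi(x)\coloneqq\lim_{\epsilon\to0^+}\sup\left\{\frac{\bv_2(E)}{\bv_0(E)}\colon E\text{ is a $\mu$-semistable sheaf with }|\mu(E)-x|<\epsilon\right\},\]
where $\sup\varnothing=-\infty$. We write $U\coloneqq\{(b,w)\in\RR^2\colon w>\Phi(b)\}$, which is open.

\begin{theorem}[{Liu--Mao \cite[Theorem 1.1]{LM26}}]\label{thm:main}
For every $(X,H)$ as above, the following hold.
\begin{enumerate}[(a)]
\item \emph{(Theorem \ref{thm:bg})} There is a constant $\mathsf{D}\geq0$ such that $\Phi(x)\leq\frac12x^2+\mathsf{D}$ for all $x\in\RR$.

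\item \emph{(Theorem \ref{thm:tilt})} For $(b,w)\in U$, the pairs $(\cA^b,Z^{b,w})$ are weak stability conditions on $\Db(X)$, and they form a continuous family.

\item \emph{(Theorem \ref{thm:walls})} Every non-zero class has a locally finite wall-chamber structure on $U$.
\end{enumerate}
\end{theorem}

\begin{remark}
No result of \cite{LM26} is used below. Apart from standard facts on coherent sheaves and t-structures, the only input is the Riemann--Roch theorem for singular schemes. In particular, no form of Bogomolov's inequality is assumed. We do not treat the further results of \cite{LM26} on families, on abstract triangulated categories, or on threefolds.
\end{remark}

\subsection{Relation to earlier work}

For smooth varieties in positive characteristic and for normal surfaces, part (a) is due to Koseki \cite{Kos23} and Langer \cite{Lan24}. Like \cite[Theorem 8.4]{LM26}, we use a finite map $\pi\colon X\to\PP^n$, a method of Le Potier and Simpson. Our bound for the Harder--Narasimhan slopes of a pushforward is that of Liu and Mao, phrased in terms of modules. The functor $\pi_*$ changes slopes, and it adds to $\bv_2$ a term involving $K_X.\bch_1$. In \cite{LM26}, this term is removed by normalizing the slope, passing to duals and $S_2$-hulls, and averaging two inequalities. With the functor of Lemma \ref{lem:push}, neither problem arises.

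Bogomolov's inequality on $\PP^n$ in arbitrary characteristic is a theorem of Langer \cite{Lan04}, which is quoted in \cite{LM26}. Our proof is a variant of his later one \cite[Section 3]{Lan22}, from which we take the change of polarization. We replace the blow-up of a general pencil by the cover $(\PP^1)^n\to\PP^n$, which also appears in \cite{Li26,LLL26}.

The larger simplification concerns (b) and (c). The established proofs \cite[Appendix 2]{BMS16}, \cite[Section 6]{LM26} first show that $\cA^b$ is Noetherian for $b\in\QQ$. They reach irrational $b$ by redoing Bridgeland's deformation argument \cite{Bri07} for weak stability functions on quasi-abelian categories, and then identifying the deformed heart. We omit all of these steps. Lemma \ref{lem:finite} gives Harder--Narasimhan filtrations for all $b$ at once, in the spirit of the polygon criterion \cite[Section 3]{Bay19}. Estimates of a similar kind appear in \cite[Lemmas 9.26 and 9.27]{LM26}, where they serve to prove boundedness after tilt-stability has been constructed.

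The constancy of semistability along lines is a form of Bertram's nested wall theorem \cite{Mac14}. It appears in the proof of \cite[Theorem 6.24]{LM26} and, for the t-structures of Bridgeland stability conditions, in \cite{Li25}. Both papers deduce it from a continuous family that is already available. We prove it first (Proposition \ref{prop:line}) and deduce the rest. The idea of expressing the support property as a distance to the Le Potier curve comes from \cite{BM11} and \cite[Lemma 6.11]{LM26}, and the passage from the support property to local finiteness of walls is as in \cite[Section 9]{Bri08}.

\subsection*{Organization}
Section \ref{sec:pre} fixes the definitions. Parts (a), (b) and (c) of Theorem \ref{thm:main} are proved in Sections \ref{sec:bg}, \ref{sec:tilt} and \ref{sec:walls}, respectively.

\section{Preliminaries}\label{sec:pre}

In this section, we recall the Chern characters and the weak stability conditions that occur in Theorem \ref{thm:main}.

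\subsection{Notations and conventions}

\begin{itemize}
\item Sheaves are coherent, and $\codim E\coloneqq n-\dim E$, with $\codim 0=\infty$. A sheaf is \emph{torsion} if it has codimension $\geq1$, \emph{negligible} if it has codimension $\geq3$, and \emph{torsion-free} if it has no non-zero torsion subsheaf. With these conventions, $X$ need not be equidimensional.

\item A \emph{$\mu$-semistable sheaf} means a torsion-free sheaf $E\neq0$ with $\mu(F)\leq\mu(E)$ for all $0\neq F\subset E$. We abbreviate Harder--Narasimhan to HN.

\item We write $\langle-\rangle$ for the extension closure and $\cH^i(-)$ for cohomology sheaves.

\item We denote by $\Lambda\subset\QQ^3$ the image of $\bv$, and put $\Pi(v)\coloneqq(v_1/v_0,v_2/v_0)$ when $v_0\neq0$. Functions on $\Lambda$ are applied to objects through $\bv$.
\end{itemize}

\subsection{Chern characters}\label{subsec:ch}

For every quasi-projective $\kk$-scheme $Y$, there is a Riemann--Roch homomorphism $\tau\colon \mathrm{K}(\Coh Y)\to\CH_*(Y)_\QQ$ with the following properties \cite[Theorems 18.2 and 18.3]{Ful98}. It commutes with proper pushforward and with restriction to open subsets. For a vector bundle $W$, it satisfies $\tau(W\otimes E)=\ch(W)\cap\tau(E)$. If $Y$ is smooth, then $\tau(\cO_Y)=\td(T_Y)\cap[Y]$. If $Y'\subset Y$ is closed and integral, then $\tau(\cO_{Y'})$ is $[Y']$ plus terms of lower dimension.

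Let $X^\circ\subset X$ be an lci open subset whose complement has dimension $\leq n-3$, and let $T_{X^\circ}$ be its virtual tangent bundle. As in \cite[Sections 3.5 and 3.6]{LM26}, put
\[\bch(E)\coloneqq\td(T_{X^\circ})^{-1}\cap\tau(E|_{X^\circ}).\]
For $i\leq2$, its component in $\CH_{n-i}(X^\circ)_\QQ=\CH_{n-i}(X)_\QQ$ is $\bch_i(E)$, and it does not depend on $X^\circ$. If $E$ is a sheaf of codimension $\geq i$, then by d\'evissage $\bch_i(E)$ is its effective $(n-i)$-cycle, and $\bch_j(E)=0$ for $j<i$. For such a sheaf, therefore,
\begin{equation}\label{eq:pos}
\bv_j(E)=0\text{ for }j<i,\qquad \bv_i(E)\in\ZZ_{\geq0},\qquad \bv_i(E)=0\iff\codim E>i.
\end{equation}
We will see in Remark \ref{rmk:lattice} that $\Lambda$ is a lattice.

\subsection{Stability conditions}

Let $\cA\subset\Db(X)$ be the heart of a bounded t-structure. A homomorphism $Z\colon\Lambda\to\CC$ is a \emph{weak stability function} on $\cA$ if every $E\in\cA$ has $\Im Z(E)>0$ or $Z(E)\in\RR_{\leq0}$. The slope of $E\neq0$ is $\nu(E)\coloneqq-\Re Z(E)/\Im Z(E)$ in the first case and $+\infty$ in the second. For $0\neq F\subsetneq E$, the slope $\nu(E)$ lies weakly between $\nu(F)$ and $\nu(E/F)$. One calls $E$ \emph{semistable} if $\nu(F)\leq\nu(E/F)$ for all such $F$, or equivalently if $\nu(F)\leq\nu(E)$ for all such $F$.

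\begin{definition}\label{def:weak}
The pair $(\cA,Z)$ is a \emph{weak stability condition} if it has the following properties.
\begin{itemize}
\item (HN property) Every non-zero object of $\cA$ has a finite filtration with semistable factors of strictly decreasing slopes.
\item (Support property) Some quadratic form on $\Lambda_\RR$ is negative definite on $\ker Z$ and non-negative on the classes of semistable objects.
\end{itemize}
\end{definition}

In \cite{LM26}, one first divides $\Lambda$ by the classes of the objects of $\cA$ with $Z=0$. These classes vanish in our case by Lemma \ref{lem:charge}, so the two definitions agree.

The HN property alone gives a slicing $\cP$ (cf.~\cite[Proposition 5.3]{Bri07}, \cite[Section 14]{BLM21}). For $0<\phi\leq1$, the category $\cP(\phi)$ consists of $0$ and the semistable objects of slope $-\cot\pi\phi\in\RR\cup\{+\infty\}$, and $\cP(\phi+1)=\cP(\phi)[1]$. A non-zero object of $\cP(\phi)$ is \emph{semistable of phase $\phi$}. It is \emph{stable} if it is not an extension of two non-zero objects of $\cP(\phi)$. We write $\phi^+(E)$ and $\phi^-(E)$ for the largest and smallest phase of an HN factor of $0\neq E\in\Db(X)$, and $\cP(I)\coloneqq\langle\cP(\phi)\colon\phi\in I\rangle$. The right orthogonal of $\cP(\geq\phi)$ is $\cP(<\phi)$. A family of weak stability conditions is \emph{continuous} if $Z$ and all the functions $\phi^\pm(E)$ vary continuously.

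\section{Bogomolov--Gieseker inequalities for semistable sheaves}\label{sec:bg}

In this section, we prove Theorem \ref{thm:main}(a) in the following equivalent form.

\begin{theorem}\label{thm:bg}
There is a constant $\mathsf{D}\geq0$ such that every $\mu$-semistable sheaf $E$ on $X$ satisfies
\[\frac{\bv_2(E)}{\bv_0(E)}\leq\frac12\mu(E)^2+\mathsf{D}.\]
\end{theorem}

\subsection{Projective space}

On $\PP^n$, we identify cycle classes with their degrees.

\begin{proposition}[Bogomolov, Langer]\label{prop:Pn}
Every $\mu$-semistable sheaf $V$ on $\PP^n_\kk$ satisfies $\ch_2(V)\leq\frac12\rk(V)\mu(V)^2$.
\end{proposition}

\begin{proof}
Put $\Delta\coloneqq c_1^2-2\rk\cdot\ch_2$. On $Y\coloneqq(\PP^1)^n$, let $h_i$ be the class of a fiber of the $i$-th projection, let $h\coloneqq\sum h_i$, and let $\Sigma\subset\Pic(Y)_\RR$ be the convex hull of the $h_i$. Each $L\in\Sigma$ defines a slope $\mu_L\coloneqq c_1.L.h^{n-2}/\rk$. We claim that $\Delta(V).h^{n-2}\geq0$ if $V$ is a torsion-free sheaf on $Y$ which is $\mu_L$-semistable for some $L\in\Sigma$. We argue by induction on $n$, over all fields at once, and then on $r=\rk V$.

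\smallskip
\noindent\textbf{Case 1.} \emph{$V$ is $\mu_L$-semistable for all $L\in\Sigma$.} Taking $L=h_i$, we see that the restriction of $V$ to the generic fiber of the $i$-th projection is semistable with respect to $h$, because its subsheaves extend to subsheaves of $V$. If $n\geq3$, induction gives $\Delta(V).h_i.h^{n-3}\geq0$, and we sum over $i$. If $n=2$, we twist $V$ so that both restrictions are $\cO(-1)^{\oplus r}$. Then $\mathrm{H}^0(V)=0$ and $\mathrm{H}^2(V)^*=\Hom(V,\cO(-2h))=0$. Since $c_1(V)=-rh$, Riemann--Roch gives $\Delta(V)=-2r\chi(V)\geq0$.

\smallskip
\noindent\textbf{Case 2.} \emph{$V$ is not $\mu_L$-semistable for some $L\in\Sigma$.} Embed $V$ in a sum of copies of $\cO(ah)$, with $a\gg0$. If $F\subset V$ has rank $s$, then $\det F$ maps non-trivially to $\cO(sah)$, so $sah-c_1(F)\in\sum\ZZ_{\geq0}h_i$. Any subset of $\ZZ_{\geq0}^n$ has finitely many minimal elements. Hence finitely many saturated subsheaves $F$, of ranks $0<s<r$, suffice to test the semistability of $V$ for all $L\in\Sigma$. As $\Sigma$ is connected, there is an $L$ for which $V$ is $\mu_L$-semistable and one of these $F$ has $\mu_L(F)=\mu_L(V)$.

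Then $F$ and $V/F$ are $\mu_L$-semistable. The class $\xi\coloneqq c_1(F)/s-c_1(V/F)/(r-s)$ is orthogonal to $L$ for the quadratic form
\[\textstyle(\sum x_ih_i)^2.h^{n-2}=(n-2)!\,\big((\sum x_i)^2-\sum x_i^2\big).\]
This form has signature $(1,n-1)$, and $L\neq0$ has non-negative square, so $\xi^2.h^{n-2}\leq0$. The claim now follows by induction on the rank from
\[\frac{\Delta(V)}{r}=\frac{\Delta(F)}{s}+\frac{\Delta(V/F)}{r-s}-\frac{s(r-s)}{r}\,\xi^2.\]

Finally, let $V$ be $\mu$-semistable on $\PP^n$, and let $f\colon Y\to Y/\mathfrak{S}_n=\PP^n$ be the quotient map. It is finite and flat, and $f^*\cO(1)=\cO(h)$. The first HN factor of $f^*V$ with respect to $h$ is saturated and $\mathfrak{S}_n$-invariant. By Galois descent at the generic point, it equals $f^*F$ for a saturated subsheaf $F\subset V$. Thus $f^*V$ is semistable, and $n!\,\Delta(V)=\Delta(f^*V).h^{n-2}\geq0$.
\end{proof}

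\subsection{A slope-preserving pushforward}\label{subsec:push}

Graded Noether normalization gives, over any field, a finite morphism $\pi\colon X\to\PP^n$ with $\pi^*\cO(1)=\cO_X(mH)$ for some $m\geq1$. Replacing $H$ by $mH$ only multiplies $\bv_i$ by $m^{n-i}$, so in the rest of this section we may assume $m=1$.

Let $P^\circ\coloneqq\PP^n\setminus\pi(X\setminus X^\circ)$, and shrink $X^\circ$ to $\pi^{-1}(P^\circ)$. Sheaves and subsheaves on $P^\circ$ extend to $\PP^n$. Since the complement has codimension $\geq3$, the numbers $\ch_{\leq2}$ do not depend on the extension. Hence HN filtrations and Proposition \ref{prop:Pn} are available on $P^\circ$. Define
\[T_\pi\coloneqq T_{X^\circ}-\pi^*T_{P^\circ},\qquad W\coloneqq\cO_{X^\circ}\oplus(\det T_\pi)^{-1},\qquad \Theta(E)\coloneqq\pi_*(W\otimes E|_{X^\circ}).\]
The functor $\Theta\colon\Coh(X)\to\Coh(P^\circ)$ is exact and preserves torsion-freeness. Let $X_j$ be the reduced $n$-dimensional components of $X$, and let $a_j\in\QQ$ be the $H$-degree of $\td_2(T_\pi)\cap[X_j\cap X^\circ]\in\CH_{n-2}(X)_\QQ$.

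\begin{lemma}\label{lem:push}
If $E$ is a sheaf with $\bch_0(E)=\sum m_j[X_j]$, then
\[\rk\Theta(E)=2\bv_0(E),\qquad c_1(\Theta(E))=2\bv_1(E),\qquad \ch_2(\Theta(E))=2\bv_2(E)+2\textstyle\sum m_ja_j.\]
\end{lemma}

\begin{proof}
The properties of $\tau$ give $\ch(\Theta(E))\cap[P^\circ]=\pi_*\big(\ch(W)\td(T_\pi)\cap\bch(E)\big)$. With $c=c_1(T_\pi)$, and modulo terms of degree $\geq3$, we have
\[\ch(W)\td(T_\pi)=\Big(2-c+\frac{c^2}{2}\Big)\Big(1+\frac c2+\td_2(T_\pi)\Big)=2+2\td_2(T_\pi).\qedhere\]
\end{proof}

\begin{remark}\label{rmk:lattice}
By Lemma \ref{lem:push}, the values of $\bv$ have bounded denominators, so $\Lambda$ is a lattice. The lemma also shows that the slopes of the subsheaves of a torsion-free sheaf on $X$ are bounded above, so they attain a maximum. The usual construction \cite[Sections 1.3 and 1.6]{HL10} therefore gives HN filtrations for $\mu$ on $X$.
\end{remark}

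\begin{proof}[Proof of Theorem \ref{thm:bg}]
Consider the coherent algebra $\cB\coloneqq\pi_*\mathcal{E}nd(W)$ on $P^\circ$. Fix $N\geq0$ and sections $s_1,\dots,s_l$ that generate $\cB(N)$ as an $\cO_{P^\circ}$-module.

Let $E$ be $\mu$-semistable of slope $x$. Then $V\coloneqq\Theta(E)$ is a torsion-free $\cB$-module of slope $x$. As $\pi$ is affine and $\mathcal{E}nd(W)$ is locally a matrix algebra, its coherent $\cB$-submodules are the sheaves $\Theta(E')$ with $E'\subset E$. By Lemma \ref{lem:push}, the non-zero ones have slope $\leq x$.

Let $V_1,\dots,V_k$ be the HN factors of the sheaf $V$, with ranks $r_i$ and slopes $x_1>\dots>x_k$. The $s_i$ define maps
\[V_1(-N)^{\oplus l}\longrightarrow V\qquad\text{and}\qquad V\longrightarrow V_k(N)^{\oplus l}.\]
The image of the first is the submodule generated by $V_1$, so $x_1-N\leq x$. The kernel of the second is the largest submodule contained in $\ker(V\to V_k)$. Its image is thus non-zero and of slope $\geq x$, so $x\leq x_k+N$. Hence $|x_i-x|\leq N$ for all $i$, and Proposition \ref{prop:Pn} gives
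\[2\ch_2(V)\leq\sum r_ix_i^2=\rk(V)\,x^2+\sum r_i(x_i-x)^2\leq\rk(V)(x^2+N^2).\]
Since $m_j\geq0$ and $\sum m_j\leq\bv_0(E)$ in Lemma \ref{lem:push}, we can take $\mathsf{D}=\frac12N^2+\max_j|a_j|$.
\end{proof}

\section{Tilt-stability on projective schemes}\label{sec:tilt}

In this section, we prove Theorem \ref{thm:main}(b). By Remark \ref{rmk:lattice}, $(\cT^b,\cF^b)$ is a torsion pair in $\Coh(X)$. By \cite{HRS96}, $\cA^b$ is then the heart of a bounded t-structure. It consists of the complexes with $\cH^{-1}\in\cF^b$, $\cH^0\in\cT^b$ and no other cohomology.

For $p=(b,w)\in U$, we write $Z_p\coloneqq Z^{b,w}$, $\sigma_p\coloneqq(\cA^b,Z_p)$, and
\[\sr_p\coloneqq\bv_1-b\bv_0,\qquad\sd_p\coloneqq\bv_2-w\bv_0.\]
Thus $Z_p=-\sd_p+\mathfrak{i}\sr_p$, and the slope is $\nu_p=\sd_p/\sr_p$. We drop the index while $p$ is fixed.

\begin{theorem}\label{thm:tilt}
The pairs $\sigma_p$, for $p\in U$, form a continuous family of distinct weak stability conditions. Moreover, if $E$ is $\sigma_p$-semistable and $\bv_0(E)\neq0$, then no convex subset of $U$ contains both $p$ and $\Pi(E)$.
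\end{theorem}

The last statement applies in particular to the region above any convex function $\mathsf{g}\geq\Phi$. It is the Bogomolov--Gieseker inequality for tilt-semistable objects.

\subsection{Central charge}

\begin{lemma}\label{lem:charge}
The homomorphism $Z_p$ is a weak stability function on $\cA^b$. An object $E\in\cA^b$ has $\sr(E)=0$ if and only if $\cH^0(E)$ has codimension $\geq2$ and $\cH^{-1}(E)$ is zero or $\mu$-semistable of slope $b$. It has $Z(E)=0$ if and only if it is a negligible sheaf, and then $\bv(E)=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:pos} and the HN filtrations for $\mu$, we have $\sr(\cH^0(E))\geq0\geq\sr(\cH^{-1}(E))$, with equalities exactly in the stated cases. Suppose that both equalities hold. Then $\sd(\cH^0(E))\geq0$, with equality exactly when $\cH^0(E)$ is negligible. Since $w>\Phi(b)$, we also have $\sd(\cH^{-1}(E))<0$ unless $\cH^{-1}(E)=0$.
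\end{proof}

In particular, negligible sheaves are closed under subobjects and quotients in $\cA^b$.

\subsection{Harder--Narasimhan filtrations}

We need two finiteness statements. Neither depends on whether $b$ is rational.

\begin{lemma}\label{lem:finite}
Let $E\in\cA^b$ and $c\in\RR$. The subobjects $F\subset E$ with $\sd(F)\geq c$ have finitely many classes in $\Lambda$.
\end{lemma}

\begin{proof}
Put $R\coloneqq\sr(E)$, so that $0\leq\sr\leq R$ on all subquotients of $E$. The function $\Phi$ is upper semicontinuous with $\Phi(b)<w$, and it is bounded above on bounded sets by Theorem \ref{thm:bg}. So there are $\delta,M>0$ with
\[\Phi(x)\leq w-\delta+M|x-b|\qquad\text{for }|x-b|\leq R.\]
A $\mu$-semistable sheaf $G$ with $|\sr(G)|\leq R$ has $|\mu(G)-b|\leq R$, because $\bv_0(G)\geq1$. It therefore satisfies $\sd(G)+\delta\bv_0(G)\leq M|\sr(G)|$. Now let $G$ be any torsion-free sheaf in $\cT^b$ or in $\cF^b$ with $|\sr(G)|\leq R$. Since $\sr$ does not change sign on the HN factors of $G$, summing over them gives
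\begin{equation}\label{eq:estimate}
\sd(G)+\delta\bv_0(G)\leq MR.
\end{equation}

Given $F\subset E$, let $F'\coloneqq F\cap\cH^{-1}(E)[1]$ and $F''\coloneqq F/F'\subset\cH^0(E)$, both formed in $\cA^b$. The long exact cohomology sequences show the following. The quotient $\cH^{-1}(E)[1]/F'$ is $G'[1]$ for some $G'\in\cF^b$. The object $F''$ is a sheaf in $\cT^b$, and the map of sheaves $F''\to\cH^0(E)$ has its kernel in $\cF^b$. This kernel is torsion-free, so the torsion subsheaf $T\subset F''$ embeds in $\cH^0(E)$. With $G''\coloneqq F''/T$, we have
\[\bv(F)=\bv(G')+\bv(G'')+\bv(T)-\bv(\cH^{-1}(E)),\]
and \eqref{eq:estimate} applies to $G'$ and to $G''$.

The number $\sd(T)=\bv_2(T)$ is bounded above independently of $F$. Indeed, the torsion subsheaf of $\cH^0(E)$ has a finite filtration whose factors $I_j$ are non-zero ideal sheaves on integral subschemes \cite[Tag 01YF]{Stacks}. The quotient of $I_j$ by a non-zero subsheaf has codimension $\geq2$, so \eqref{eq:pos} gives $\bv_2(T)\leq\sum_j\max\{0,\bv_2(I_j)\}$.

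It follows that $\sd(F)+\delta|\bv_0(F)|$ is bounded above independently of $F$. If $\sd(F)\geq c$, this bounds both $\bv_0(F)$ and $\sd(F)$. As $0\leq\sr(F)\leq R$, the class $\bv(F)$ lies in a bounded subset of the lattice $\Lambda$.
\end{proof}

The second statement is the familiar argument with double duals (cf.~\cite{Bri08,BMT14}).

\begin{lemma}\label{lem:acc}
A chain $F_1\subset F_2\subset\dots\subset E$ in $\cA^b$ with $Z(F_i)$ constant is eventually stationary.
\end{lemma}

\begin{proof}
After dividing by $F_1$, all $F_i$ are negligible. By intersecting with $\cH^{-1}(E)[1]$ and projecting to $\cH^0(E)$, we reduce to the cases $E\in\cT^b$ and $E\in\cF^b[1]$. In the first case, the maps of sheaves $F_i\to E$ have torsion-free, hence zero, kernels. So the $F_i$ form a chain of subsheaves of $E$.

In the second case, $E/F_i=G_i[1]$ for torsion-free sheaves $G_1\subset G_2\subset\cdots$ with $G_{i+1}/G_i\cong F_{i+1}/F_i$. For a finite map $\pi\colon X\to\PP^n$, the sheaves $\pi_*G_i$ are torsion-free and agree in codimension one. Hence they form a chain of subsheaves of $(\pi_*G_1)^{\vee\vee}$, and $G_{i+1}/G_i=0$ for $i\gg0$.
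\end{proof}

\begin{proposition}\label{prop:hn}
For every $p\in U$, the pair $\sigma_p$ has the HN property.
\end{proposition}

\begin{proof}
Let $0\neq E\in\cA^b$. A subobject $F\neq0$ with $\nu(F)\geq\nu(E)$ satisfies $\sd(F)\geq\min\{0,\sd(E)\}$. By Lemma \ref{lem:finite}, these subobjects have finitely many classes. Among them, keep those of largest slope, and among these, keep those of largest $|Z|$. The remaining ones all have the same $Z$, so by Lemma \ref{lem:acc} one of them, say $E_1$, is maximal under inclusion.

Clearly $E_1$ is semistable. If $E_1\subsetneq F\subset E$ and $\nu(F/E_1)\geq\nu(E_1)$, then $\nu(F)=\nu(E_1)$ and $|Z(F)|\geq|Z(E_1)|$, contrary to the choice of $E_1$. So all non-zero subobjects of $E/E_1$ have slope $<\nu(E_1)$, and in particular have $\sr>0$.

Repeating the construction with $E/E_1$, and so on, gives a chain $E_1\subset E_2\subset\cdots$ whose factors are semistable of strictly decreasing slopes. If $E_i\neq E$, then $\nu(E_i)>\nu(E/E_i)$, and so $\nu(E_i)\geq\nu(E)$. Thus the $E_i$ have finitely many classes. Since $\sr(E_i)$ increases strictly, the chain reaches $E$.
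\end{proof}

\subsection{Moving along a line}

Let $\cP_p$ be the slicing of $\sigma_p$, and put $u_\phi\coloneqq(\sin\pi\phi,-\cos\pi\phi)\in\RR^2$. For $E\in\cP_p(\phi)$, we have
\begin{equation}\label{eq:direction}
(\bv_1(E),\bv_2(E))-\bv_0(E)\,p=(\sr_p(E),\sd_p(E))=|Z_p(E)|\,u_\phi.
\end{equation}
So phases may be viewed as directions in the $(b,w)$-plane. All that remains will follow from the next proposition.

\begin{proposition}\label{prop:line}
Suppose that the segment $[p,q]$ is contained in $U$ and that $q-p\in\RR u_\phi$. Then
\[\cP_p(\geq\phi)=\cP_q(\geq\phi)\qquad\text{and}\qquad\cP_p(\phi)=\cP_q(\phi).\]
\end{proposition}

\begin{proof}
Write $p=(b,w)$ and $q=(b',w')$. We may assume $p\neq q$ and $0<\phi\leq1$. If $\phi=1$, then $b=b'$, and the heart and its subcategory $\cP(1)=\{\sr=0\}$ depend only on $b$. So let $\phi<1$ and, by symmetry, $b<b'$. The segment has slope $t=-\cot\pi\phi$, and hence
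\[\lambda\coloneqq\sd_p-t\,\sr_p=\sd_q-t\,\sr_q.\]
A non-zero object of either heart has slope $\geq t$ if and only if it has $\lambda\geq0$. At both points, therefore, $\cP[\phi,1]$ consists of the objects of the heart all of whose quotients have $\lambda\geq0$.

\smallskip
\noindent\textbf{Step 1.} Put $\cS\coloneqq\cT^b\cap\cF^{b'}$ and $\cM\coloneqq\cA^b\cap\cA^{b'}$. Cutting the HN filtration of $\cH^0$ at the slope $b'$, respectively that of $\cH^{-1}$ at the slope $b$, we obtain torsion pairs
\[(\cM,\cS)\ \text{ in }\cA^b\qquad\text{and}\qquad(\cS[1],\cM)\ \text{ in }\cA^{b'}.\]
A $\mu$-semistable sheaf of slope $x\in(b,b']$ has $\lambda/\bv_0\leq\Phi(x)-w-t(x-b)$, which is negative because $[p,q]\subset U$. Hence
\begin{equation}\label{eq:negative}
\lambda(S)<0\qquad\text{for all }0\neq S\in\cS.
\end{equation}

\smallskip
\noindent\textbf{Step 2.} Let $E\in\cM$, and let $0\to K\to E\to Q\to0$ be exact in one of the two hearts. In $\cA^b$, every quotient of $E$ lies in $\cM$, and we replace $K$ by its largest subobject in $\cM$. In $\cA^{b'}$, every subobject of $E$ lies in $\cM$, and we replace $Q$ by its largest quotient in $\cM$. Either replacement adds the class of a sheaf in $\cS$ to the class of $Q$, so it does not increase $\lambda(Q)$. The new sequence has all its terms in $\cM$, so it is exact in both hearts. Consequently,
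\[\cP_p[\phi,1]\cap\cM=\cP_q[\phi,1]\cap\cM.\]
By \eqref{eq:negative}, an object of $\cP_p[\phi,1]$ has no non-zero quotient in $\cS$, so it lies in $\cM$. Since $\cS[1]$ is closed under quotients in $\cA^{b'}$, \eqref{eq:negative} also gives $\cS[1]\subset\cP_q[\phi,1]$. As $\cP_q[\phi,1]$ is closed under quotients, it follows that $\cP_q[\phi,1]=\langle\cS[1],\cP_p[\phi,1]\rangle$. On the other hand, $\cT^b=\langle\cT^{b'},\cS\rangle$ gives $\cP_p(>1)=\langle\cP_q(>1),\cS[1]\rangle$. Therefore
\[\cP_p(\geq\phi)=\big\langle\cP_q(>1),\ \cS[1],\ \cP_p[\phi,1]\big\rangle=\cP_q(\geq\phi).\]

\smallskip
\noindent\textbf{Step 3.} By Step 2, the heart $\cP[\phi,\phi+1)$ is the same at $p$ and at $q$. At either point, a semistable object $A$ of phase $\psi\in[\phi,\phi+1)$ has
\[\lambda(A)=|Z(A)|\,\frac{\sin\pi(\psi-\phi)}{\sin\pi\phi}\geq0.\]
Equality holds exactly when $\psi=\phi$ or $A$ is a negligible sheaf, in which case $\psi=1>\phi$. Thus $\cP(\phi)$ consists of the objects $E$ of this heart with $\lambda(E)=0$ and $\Hom(A,E)=0$ for all negligible sheaves $A$. This description is the same at $p$ and at $q$.
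\end{proof}

\subsection{Proof of Theorem \ref{thm:tilt}}

The central charges $Z_p$ are distinct. By Lemma \ref{lem:charge} and Proposition \ref{prop:hn}, it remains to prove the statement on $\Pi(E)$, the support property, and the continuity. Fix $p\in U$ and an open disc $B\subset U$ with center $p$ and radius $\rho$.

\smallskip
\noindent\textbf{Support property.} Let $E\in\cP_p(\phi)$ with $\bv_0(E)\neq0$, and let $q\coloneqq\Pi(E)$. By \eqref{eq:direction}, we have $\bv_0(E)(q-p)=|Z_p(E)|u_\phi$. If $[p,q]$ were contained in $U$, then $E$ would be $\sigma_q$-semistable by Proposition \ref{prop:line}. As $Z_q(E)=0$, this contradicts Lemma \ref{lem:charge}, and the statement on $\Pi(E)$ follows. In particular $q\notin B$, so
\begin{equation}\label{eq:support}
|Z_p(E)|\geq\rho\,|\bv_0(E)|\qquad\text{for every $\sigma_p$-semistable }E.
\end{equation}
The kernel of $Z_p$ consists of multiples of $(1,b,w)$. So the quadratic form $|Z_p|^2-\rho^2\bv_0^2$ is as required in Definition \ref{def:weak}.

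\smallskip
\noindent\textbf{Continuity.} Let $0<\epsilon<\frac12$, $|q-p|<\rho\sin\pi\epsilon$, and $\phi\in\RR$. The lines $p+\RR u_\phi$ and $q+\RR u_{\phi-\epsilon}$ meet at the angle $\pi\epsilon$. Their common point $o$ satisfies $|o-p|\sin\pi\epsilon\leq|q-p|$, so $o\in B$. Applying Proposition \ref{prop:line} to $[p,o]$ and to $[o,q]$, we get
\[\cP_p(\geq\phi)=\cP_o(\geq\phi)\subset\cP_o(\geq\phi-\epsilon)=\cP_q(\geq\phi-\epsilon).\]
The line $q+\RR u_{\phi+\epsilon}$ gives $\cP_q(\geq\phi+\epsilon)\subset\cP_p(\geq\phi)$ in the same way. These inclusions and the inclusions of their right orthogonals hold for all $\phi$, which means that
\begin{equation}\label{eq:continuity}
|\phi^\pm_q(E)-\phi^\pm_p(E)|\leq\epsilon\qquad\text{for all }0\neq E\in\Db(X).
\end{equation}
This completes the proof.\qed

\section{Wall-chamber structure}\label{sec:walls}

In this section, we prove Theorem \ref{thm:main}(c), with the properties of walls listed in \cite[Theorems 6.24 and 9.9]{LM26}. Recall that (semi)stability is invariant under shifts. The sign in (d) records the shift that moves $E$ into the heart.

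\begin{theorem}\label{thm:walls}
Let $0\neq v\in\Lambda$. There is a locally finite set of pairwise disjoint \emph{walls} in $U$, each a connected component of the intersection of $U$ with a line, with the following properties. We call the connected components of their complement \emph{chambers}.
\begin{enumerate}[(a)]
\item If $v_0\neq0$, the lines pass through $\Pi(v)$.

\item If $v_0=0\neq v_1$, the lines have slope $v_2/v_1$. If $v_0=v_1=0$, there are no walls.

\item For every $E\in\Db(X)$ of class $v$, semistability and stability of $E$ are constant on each chamber.

\item For every wall $\ell$, there are an adjacent chamber $C$ and a morphism $F\to E$ with $\bv(E)=\pm v$ which is injective in $\cA^b$ for all $(b,w)\in\ell\cup C$. On $\ell$, the object $E$ is semistable and $\nu(F)=\nu(E)$ is the slope of $\ell$. On $C$, we have $\nu(F)>\nu(E)$.
\end{enumerate}
\end{theorem}

\begin{proof}
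In (c), it suffices to treat semistability. Indeed, $E$ is semistable but not stable if and only if there is an exact triangle $F\to E\to Q$ with $F,Q\neq0$ and $F\oplus Q$ semistable, and $F\oplus Q$ again has class $v$.

If $v_0=v_1=0$, then by Lemma \ref{lem:charge} the objects of $\cA^b$ of class $\pm v$ are sheaves of codimension $2$. These are semistable at every point of $U$, and we are done. From now on, let $(v_0,v_1)\neq(0,0)$.

\smallskip
\noindent\textbf{Step 1.} \emph{The walls.} Call a pair of objects $(F,Q)$ \emph{critical at $p$} if $E\coloneqq F\oplus Q$ is $\sigma_p$-semistable of class $v$, $F\neq0$, and $\bv(F)\notin\RR_{>0}v$. Let $\phi$ be the phase of $E$. We declare the connected component of $(p+\RR u_\phi)\cap U$ containing $p$ to be a wall.

By Lemma \ref{lem:charge}, we have $Z_p(v)\neq0$. So \eqref{eq:direction} shows that the line depends only on $p$ and $v$, and that it satisfies (a) and (b). By Proposition \ref{prop:line}, the pair is critical, with the same phase, at every point of the wall. Hence distinct walls are disjoint.

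As $F,Q\in\cP_p(\phi)$, we have $Z_p(F)\in[0,1]\cdot Z_p(v)$. This leaves two possibilities.
\begin{enumerate}[(i)]
\item $\bv(F)=0$. Then $\phi\in\ZZ$, and the line is $b=v_1/v_0$.
\item $\bv(F)$ and $v$ are linearly independent. Then the line is the zero set of the non-zero affine function
\[g(b,w)\coloneqq\det\big((1,b,w),\bv(E),\bv(F)\big)=\sr(E)\sd(F)-\sd(E)\sr(F).\]
\end{enumerate}
In both cases, the line is determined by $\bv(F)$. When $p$ ranges over a closed disc in $U$, the number $|Z_p(F)|\leq|Z_p(v)|$ is bounded, and \eqref{eq:support} holds with a uniform $\rho$. So $\bv(F)$ takes finitely many values, and only finitely many walls meet the disc.

\smallskip
\noindent\textbf{Step 2.} \emph{Proof of (c).} The locus where $E$ is semistable is $\{\phi^+(E)=\phi^-(E)\}$, which is closed by \eqref{eq:continuity}. It remains to show that if $p$ lies on no wall and $E\in\cP_p(\phi)$, then $E$ is semistable near $p$.

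By \eqref{eq:support}, the $\sigma_p$-semistable objects with $|Z_p|\leq2|Z_p(v)|$ have finitely many classes, and hence finitely many phases modulo $\ZZ$. Choose $0<\epsilon\leq\frac16$ so that $\phi$ is the only such phase in $I\coloneqq[\phi-2\epsilon,\phi+2\epsilon]$. Let $q$ be close enough to $p$ for \eqref{eq:continuity} to hold, and let $A_1,\dots,A_k$ be the HN factors of $E$ at $q$.

Applying \eqref{eq:continuity} to $E$ and then to each $A_i$, we get $A\coloneqq\bigoplus A_i\in\cP_p(I)$. As $A$ has class $v$ and $\cos2\pi\epsilon\geq\frac12$, each HN factor of $A$ at $p$ has $|Z_p|\leq2|Z_p(v)|$. By the choice of $\epsilon$, we conclude that $A\in\cP_p(\phi)$. No pair is critical at $p$, so $\bv(A_i)\in\RR_{>0}v$ for all $i$. The numbers $Z_q(A_i)$ are then non-zero by Lemma \ref{lem:charge}, and they lie on one ray. The phases of the $A_i$ at $q$ are distinct and differ by at most $2\epsilon$, so $k=1$.

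\smallskip
\noindent\textbf{Step 3.} \emph{Proof of (d).} Let $(F,Q)$ be critical along $\ell$. Shift it so that $0<\phi\leq1$, and put $E\coloneqq F\oplus Q$.

If $\phi<1$, let $U_\ell$ be the set of points of $U$ that lie vertically below a point of $\ell$. The heart and $\sr$ depend only on $b$, so $F,Q\in\cA^b$ and $\sr(E)>0$ on $U_\ell$. An endpoint of $\ell$ is not in $U$, and hence neither is any point below it. Thus $U_\ell$ is open and closed in $U\setminus\ell$.

If $\phi=1$, then $\ell=U\cap\{b=v_1/v_0\}$, and we put $U_\ell\coloneqq U\cap\{b>v_1/v_0\}$. This set is also open and closed in $U\setminus\ell$. By Lemma \ref{lem:charge}, we again have $F,Q\in\cA^b$ and $\sr(E)>0$ on $U_\ell$.

In both cases, $U_\ell$ contains a chamber $C$ adjacent to $\ell$, and $F\to E$ is injective in the heart on $\ell\cup C$. In case (i), we have $\nu(F)=+\infty>\nu(E)$ on $C$. In case (ii), the function $g$ has constant non-zero sign on $C$, and exchanging $F$ and $Q$ reverses this sign. So we may assume $g>0$ on $C$, which gives $\nu(F)>\nu(E)$.
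\end{proof}

\end{document}
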